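\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
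\newcommand{\tors}{\mathrm{tors}}

\title[The class group of a minimal model via monodromy]{The class group of a minimal model\\ of a quotient singularity via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let \(X\) be a \(\Q\)-factorial terminalization of the quotient of a complex vector space \(V\) by a finite group \(G\leq\SL(V)\).
  Schmitt proved that the torsion of \(\Cl(X)\) is the group of characters of \(G\) that are trivial on the junior elements.
  We give a short, self-contained proof, which uses neither Cox rings nor the McKay correspondence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let \(G\leq \SL(V)\) be a finite group acting on a complex vector space \(V\) of finite dimension.
A theorem of Benson \cite[Theorem~3.9.2]{Ben93} identifies the class group of the quotient \(V/G\) with the character group \(\Hom(G,\C^\times)\).
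By \cite{BCHM10}, the quotient has a \emph{\(\Q\)-factorial terminalization}, or \emph{minimal model}, \(\phi:X\to V/G\), and one would like to read off \(\Cl(X)\) from \(G\) as well.
The answer involves the \emph{junior elements} of \(G\), whose definition is recalled in Section~\ref{sec:pre}.
Ito and Reid \cite{IR96} determined the rank of \(\Cl(X)\), and Yamagishi \cite[Proposition~4.14]{Yam18} decided when this group is free.
Schmitt \cite[Theorem~1.1]{Sch24} then found the torsion subgroup.
The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Schmitt; = Theorem~\ref{thm:main}]
  \label{thm:intro}
  Let \(\phi:X\to V/G\) be a \(\Q\)-factorial terminalization, where \(G\leq\SL(V)\) is finite, and write \(H\) for the subgroup of \(G\) that the junior elements generate.
  Then the push-forward \(\phi_\ast:\Cl(X)\to\Cl(V/G)=\Hom(G,\C^\times)\) restricts to an isomorphism
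  \[\Cl(X)^\tors\cong\Hom(G/H,\C^\times)\;.\]
\end{theorem}

As in \cite{Sch24}, the count of exceptional divisors in \cite{IR96} then gives the whole group.

\begin{corollary}[= Corollary~\ref{cor:full}]
  If \(G\) has \(m\) junior conjugacy classes, then \(\Cl(X)\cong\Z^m\oplus\Hom(G/H,\C^\times)\).
\end{corollary}

The idea of the proof is as follows.
A semi-invariant \(f\) of \(G\) is a multivalued function on \(X\), so it has a divisor there with rational coefficients.
The torsion classes on \(X\) are the classes of those divisors of semi-invariants that happen to be integral.
The coefficient along a prime divisor \(E\) is an integer exactly when \(f\) returns to itself along a small loop around \(E\).
Finally, writing the volume form of \(V\) in local coordinates shows that the non-trivial elements of \(G\) given by such loops are the junior ones.

The proof in \cite{Sch24} rests on the description of the Cox ring of \(V/G\) in \cite{AG10}, the theory of canonical sections, a comparison of several gradings, and the theorems of Benson and Ito--Reid.
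A second route is implicit in the work of Yamagishi, who shows that the smooth locus of \(X\) has trivial algebraic fundamental group if and only if \(G=H\) \cite[Theorem~3.3]{Yam18}; see also \cite{BGMM25} for symplectic quotients.
That route would combine Kummer theory with his argument, which uses purity of the branch locus and the Ito--Reid theorem for intermediate quotients.
We need none of these results.
Our proof of Theorem~\ref{thm:intro} uses only unique factorization, Riemann's extension theorem, the valuative criterion of properness and the existence of a resolution of \(X\).

Several of the ingredients are old.
Lemma~\ref{lem:benson} is the reflection-free case of Benson's theorem, with the usual proof.
Proposition~\ref{prop:junior} is a weak form of \cite[Theorem~1.4]{IR96}, stated in terms of loops; Reid \cite{Rei02} attributes this point of view to Brylinski, following Mumford.
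Its direct proof uses the calculation behind the Reid--Tai criterion \cite[Theorem~3.21]{Kol13} and a chart of the weighted blow-up in \cite[Section~2.4]{IR96}, written with fractional powers as in \cite{DL02}.
Lemma~\ref{lem:mono} plays the role of \cite[Lemma~4.4]{Sch24}.
Our contribution is to show that these local calculations suffice for the theorem.

Section~\ref{sec:pre} sets up the notation, Section~\ref{sec:mono} contains the local calculations and Section~\ref{sec:clgrp} deduces the theorem.
An example and two remarks follow in Section~\ref{sec:ex}.

\section{Preliminaries}
\label{sec:pre}

Put \(n\coloneqq\dim V\), \(N\coloneqq|G|\), \(Y\coloneqq V/G\) and \(K\coloneqq\C(Y)=\C(V)^G\), and let \(\pi:V\to Y\) be the quotient map.
Let \(V_0\subseteq V\) be the open set on which \(G\) acts freely.
Then \(V_0\to Y_0\coloneqq V_0/G\) is an unramified covering with group \(G\).
As \(\SL(V)\) contains no reflections of finite order, the complements of \(V_0\) and \(Y_0\) have codimension at least two.

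\subsection{Semi-invariants and the class group of \texorpdfstring{\(V/G\)}{V/G}}
Let \(S\leq\C(V)^\times\) be the group of \emph{semi-invariants}, that is, of functions \(f\) with \(f\circ g=\chi_f(g)f\) for some character \(\chi_f\) and all \(g\in G\).
For \(f\in S\) we have \(f^N\in K^\times\).
On any normal variety \(Z\) with function field \(K\), we may therefore define the \(\Q\)-divisor
\[\div_Z f\coloneqq\tfrac1N\div_Z(f^N)\;.\]
Its coefficient along a prime divisor \(E\) is denoted by \(\ord_Ef\).

\begin{lemma}
  \label{lem:benson}
  The homomorphism \(\div_Y\) maps \(S\) onto \(\Div(Y)\) with kernel \(\C^\times\).
  Together with \(f\mapsto\chi_f\), it induces isomorphisms
  \[\Cl(Y)\cong S/K^\times\cong\Hom(G,\C^\times)\;.\]
\end{lemma}
\begin{proof}
  Since \(\pi\) is unramified in codimension one, pull-back identifies \(\Div(Y)\) with the group of \(G\)-invariant divisors on \(V\), and it takes \(\div_Yf\) to the divisor of \(f\) on \(V\).
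  By unique factorization, each divisor on \(V\) is the divisor of a function \(f\) that is unique up to a constant.
  The divisor is thus invariant if and only if \(f\in S\).
  This gives the first statement and the first isomorphism.

  The map \(f\mapsto\chi_f\) has kernel \(K^\times\).
  To see that it is onto, pick \(v\in V_0\) and a polynomial \(h\) with \(h(v)=1\) and \(h(gv)=0\) for \(g\neq1\).
  For any character \(\chi\), the sum \(\sum_{g}\chi(g)^{-1}\,h\circ g\) is a non-zero semi-invariant with character \(\chi\).
\end{proof}

We treat these isomorphisms as identifications.
The opposite convention replaces each character by its inverse, which does not affect the theorem.

\subsection{\texorpdfstring{\(\Q\)}{Q}-factorial terminalizations}
Throughout, \(\phi:X\to Y\) is a \emph{\(\Q\)-factorial terminalization}: a crepant projective birational morphism whose source is normal, \(\Q\)-factorial and terminal.

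In linear coordinates on \(V\), the form \(\omega\coloneqq dx_1\wedge\dots\wedge dx_n\) is \(G\)-invariant.
Changing the coordinates only multiplies it by a constant, which we ignore.
It descends to a form without zeros on \(Y_0\), and we regard it as a rational form on every birational model of \(Y\).
Since its divisor on \(Y\) is zero, its orders along prime divisors over \(Y\) are the discrepancies.
So the words `crepant' and `terminal' mean the following.
\begin{itemize}
  \item[(C)] The form \(\omega\) has order \(0\) along every prime divisor of \(X\).
  \item[(T)] If \(\rho:Z\to X\) is a resolution of singularities, then \(\omega\) has positive order along every \(\rho\)-exceptional prime divisor.
\end{itemize}
In particular, \(\omega\) is regular on \(Z\).

\subsection{Junior elements}
\begin{definition}
  Write the eigenvalues of \(g\in G\) as \(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_n}\) with \(0\leq\alpha_j<1\).
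  The \emph{age} of \(g\) is \(\age(g)\coloneqq\alpha_1+\dots+\alpha_n\), and \(g\) is \emph{junior} if \(\age(g)=1\).
\end{definition}

The age is an integer because \(\det g=1\), and it is zero only for \(g=1\).
It is constant on conjugacy classes, so the subgroup \(H\) generated by the junior elements is normal.
For elements of order \(r\), one may also measure the age against another primitive root of unity \(e^{2\pi ik/r}\).
This replaces each junior element \(g\) of order \(r\) by \(g^k\), which generates the same cyclic group.
Hence \(H\) is unchanged.

\section{Monodromy around a divisor}
\label{sec:mono}

Let \(E\subset X\) be a prime divisor.
As \(X\) is normal, a general point of \(E\) has a smooth analytic neighbourhood \(B\) in \(X\) of the following kind: \(B\) is a polydisc with coordinates \(t,y_2,\dots,y_n\), we have \(E\cap B=\{t=0\}\), and \(\phi(B\setminus E)\subseteq Y_0\).
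We call \(B\) a \emph{chart along \(E\)}.
Lifting \(\phi\) through the covering \(V_0\to Y_0\) gives a multivalued holomorphic map
\[x:B\setminus E\longrightarrow V_0\;,\]
that is, a map defined on the universal cover of \(B\setminus E\).
Going once anticlockwise around \(t=0\) changes \(x\) into \(gx\) for some \(g\in G\).

\begin{definition}
  An element \(g\) that arises in this way, for some chart and some lift, is a \emph{monodromy} of \(E\).
\end{definition}

\begin{lemma}
  \label{lem:mono}
  If \(g\) is a monodromy of \(E\) and \(f\in S\), then \(\chi_f(g)=e^{2\pi i\ord_Ef}\).
\end{lemma}
\begin{proof}
  Near a general point of \(E\cap B\), the function \(f^N\) is \(t^{N\ord_Ef}\) times a holomorphic unit.
  So \(f(x)\) is \(t^{\ord_Ef}\) times a single-valued unit, and going around \(t=0\) multiplies it by \(e^{2\pi i\ord_Ef}\).
  The same loop changes \(f(x)\) into \(f(gx)=\chi_f(g)f(x)\).
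\end{proof}

\begin{proposition}
  \label{prop:junior}
  \leavevmode
  \begin{itemize}
    \item[(a)] Every monodromy of a prime divisor of \(X\) is trivial or junior.
    \item[(b)] Every junior element is a monodromy of some prime divisor of \(X\).
  \end{itemize}
\end{proposition}
\begin{proof}
  In both parts, we choose coordinates \(x_1,\dots,x_n\) on \(V\) in which the element under consideration is \(g=\diag(e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_n})\), with \(0\leq\alpha_j<1\).

  (a) Let \(x=(x_1,\dots,x_n)\) be a lift with monodromy \(g\) on a chart \(B\) along \(E\).
  The functions \(u_j\coloneqq t^{-\alpha_j}x_j\) are single-valued on \(B\setminus E\).
  As \(\pi\) is finite, the \(x_j\) are locally bounded near \(E\), so \(u_j=O(|t|^{-\alpha_j})\).
  Since \(\alpha_j<1\), Riemann's extension theorem shows that \(u_j\) is holomorphic on \(B\).
  Now
  \[\omega=\bigwedge_{j=1}^n d(t^{\alpha_j}u_j)=t^{\age(g)}\bigwedge_{j=1}^n\Big(du_j+\alpha_ju_j\frac{dt}{t}\Big)\;.\]
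  The last product has at most a simple pole along \(E\), because \(dt\wedge dt=0\).
  Thus \(\omega\) has order at least \(\age(g)-1\) along \(E\), and (C) gives \(\age(g)\leq1\).

  (b) Let \(g\) be junior, and number the coordinates so that \(\alpha_1>0\).
  On \(\C^n\), with coordinates \(t,y_2,\dots,y_n\), consider the multivalued map
  \[x\coloneqq(t^{\alpha_1},\,t^{\alpha_2}y_2,\,\dots,\,t^{\alpha_n}y_n)\]
  to \(V\).
  Going around \(t=0\) changes \(x\) into \(gx\).
  A \(G\)-invariant polynomial is a combination of \(g\)-invariant monomials, so it pulls back to a polynomial in \(t,y_2,\dots,y_n\).
  Hence \(\psi\coloneqq\pi\circ x\) is a dominant morphism \(\C^n\to Y\).
  Since \(\age(g)=1\), the form
  \[\psi^\ast\omega=\alpha_1t^{\age(g)-1}\,dt\wedge dy_2\wedge\dots\wedge dy_n\]
  has no zeros.

  Let \(\rho:Z\to X\) be a resolution.
  As \(Z\to Y\) is birational and proper, \(\psi\) lifts to a rational map \(\tilde\psi:\C^n\dashrightarrow Z\) that is defined in codimension one, hence at a general point \(p\) of the hyperplane \(\{t=0\}\).
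  The form \(\omega\) is regular on \(Z\) and its pull-back is non-zero at \(p\).
  It follows that \(\tilde\psi\) is biholomorphic near \(p\) and that \(\omega\) is non-zero at \(\tilde\psi(p)\).
  So the hyperplane dominates a prime divisor of \(Z\) along which \(\omega\) does not vanish.
  By (T), this divisor is not \(\rho\)-exceptional, so \(\rho\) is an isomorphism at its generic point and maps it onto a prime divisor \(E\subset X\).
  For general \(p\), the map \(\rho\circ\tilde\psi\) therefore identifies a small polydisc around \(p\) with a chart along \(E\).
  On this chart, \(x\) is a lift of \(\phi\) with monodromy \(g\).
\end{proof}

\section{The class group}
\label{sec:clgrp}

\begin{theorem}
  \label{thm:main}
  The push-forward \(\phi_\ast\) maps \(\Cl(X)^\tors\) isomorphically onto the subgroup \(\Hom(G/H,\C^\times)\) of \(\Cl(Y)=\Hom(G,\C^\times)\).
\end{theorem}
\begin{proof}
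  Let \(S_X\) be the group of those \(f\in S\) for which \(\div_Xf\) has integer coefficients.
  By Lemma~\ref{lem:mono}, we have \(f\in S_X\) if and only if \(\chi_f\) is trivial on all monodromies.
  By Proposition~\ref{prop:junior}, this says that \(\chi_f\) is trivial on \(H\).
  So Lemma~\ref{lem:benson} identifies \(S_X/K^\times\) with \(\Hom(G/H,\C^\times)\).

  As \(N\div_Xf\) is principal, we have a homomorphism
  \[\delta:S_X/K^\times\longrightarrow\Cl(X)^\tors,\qquad f\longmapsto[\div_Xf]\;.\]
  Since \(\phi_\ast\div_Xf=\div_Yf\), the composition \(\phi_\ast\circ\delta\) is the inclusion of \(S_X/K^\times\) into \(S/K^\times=\Cl(Y)\).
  It only remains to show that \(\delta\) is onto, for then it is bijective with inverse \(\phi_\ast\).

  Let \(D\) be a divisor on \(X\) with \(kD=\div_Xh\) for some \(k\geq1\) and \(h\in K^\times\).
  By Lemma~\ref{lem:benson}, there is \(f\in S\) with \(\div_Yf=\phi_\ast D\).
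  Then \(\div_Y(f^k)=\div_Yh\), so \(f^k/h\) is constant by the same lemma.
  Hence \(\div_Xf=D\), which shows that \(f\in S_X\) and \(\delta(f)=[D]\).
\end{proof}

For the rank, which is not part of the theorem, we quote \cite[Corollary~1.5]{IR96}: the exceptional prime divisors of \(\phi\) are in bijection with the junior conjugacy classes of \(G\).

\begin{corollary}
  \label{cor:full}
  If \(G\) has \(m\) junior conjugacy classes, then \(\Cl(X)\cong\Z^m\oplus\Hom(G/H,\C^\times)\).
\end{corollary}
\begin{proof}
  The \(m\) exceptional prime divisors generate the kernel of the map \(\phi_\ast\) from \(\Cl(X)\) to the finite group \(\Cl(Y)\).
  Their classes are independent: if \(h\in K^\times\) and \(\div_Xh\) is exceptional, then \(\div_Yh=0\) and \(h\) is constant.
  So \(\Cl(X)\) is finitely generated of rank \(m\), and Theorem~\ref{thm:main} gives its torsion.
\end{proof}

\section{An example and closing remarks}
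\label{sec:ex}

\begin{example}
  Let \(G\leq\SL_5(\C)\) be generated by \(g=\diag(i,i,-1,-1,-1)\).
  The elements \(g\), \(g^2\), \(g^3\) have ages \(2\), \(1\), \(3\), so \(H=\langle g^2\rangle\) and \(\Cl(X)\cong\Z\oplus\Z/2\Z\).
  The semi-invariant \(x_1\) changes sign under \(g^2\), so \(\div_Xx_1\) is not integral.
  The semi-invariant \(x_3\) is fixed by \(g^2\), and \(\div_Xx_3\) represents the class of order two.
  Note that the image of \(\Cl(X)^\tors\) in \(\Cl(Y)\cong\Z/4\Z\) is not a direct summand.
  The splitting in \cite[Remark~5.3]{Sch24} thus fails in general; this has no bearing on Theorem~\ref{thm:intro}.
\end{example}

\begin{remark}
  If one assumes the Ito--Reid theorem, as \cite{Sch24} does, then Section~\ref{sec:mono} can be omitted.
  By \cite[Section~2.8]{IR96}, the exceptional prime divisors are the divisors \(E_g\), for \(g\) junior, where \(\ord_{E_g}\) of a polynomial is the least weight of its monomials and the eigencoordinate \(x_j\) has weight \(\alpha_j\).
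  The element \(g\) multiplies a monomial of weight \(w\) by \(e^{2\pi iw}\).
  So \(\chi_f(g)=e^{2\pi i\ord_{E_g}f}\) for polynomial semi-invariants, and these generate \(S\).
  All other coefficients of \(\div_Xf\) are integers by Lemma~\ref{lem:benson}.
  This gives the description of \(S_X\) in the proof of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
  The proof does not use that \(X\) is \(\Q\)-factorial or that \(\phi\) is projective.
  Theorem~\ref{thm:main} holds for every proper crepant birational morphism \(X\to V/G\) with \(X\) normal and terminal.
\end{remark}

\begin{thebibliography}{BGMM25}

\bibitem[AG10]{AG10}
I.~V. Arzhantsev and S.~A. Ga\u{\i}fullin, \emph{Cox rings, semigroups and automorphisms of affine algebraic varieties}, Sb. Math. \textbf{201} (2010), 1--21.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

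\bibitem[Ben93]{Ben93}
D.~J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge University Press, 1993.

\bibitem[BGMM25]{BGMM25}
V.~Bertini, A.~Grossi, M.~Mauri and E.~Mazzon, \emph{Terminalizations of quotients of compact hyperk\"ahler manifolds by induced symplectic automorphisms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article~14.

\bibitem[DL02]{DL02}
J.~Denef and F.~Loeser, \emph{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

\bibitem[IR96]{IR96}
Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of \(\SL(3,\C)\)}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge University Press, 2013.

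\bibitem[Rei02]{Rei02}
M.~Reid, \emph{La correspondance de McKay}, Ast\'erisque \textbf{276} (2002), 53--72.

\bibitem[Sch24]{Sch24}
J.~Schmitt, \emph{The class group of a minimal model of a quotient singularity}, Bull. Lond. Math. Soc. (2024), doi:10.1112/blms.13100. Numbering as in arXiv:2309.05402.

\bibitem[Yam18]{Yam18}
R.~Yamagishi, \emph{On smoothness of minimal models of quotient singularities by finite subgroups of \(\SL_n(\C)\)}, Glasgow Math. J. \textbf{60} (2018), 603--634.

\end{thebibliography}

\end{document}
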